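# A short proof of approximate polytope intersection, Minkowski sum and width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arya, da Fonseca and Mount showed that polytopes in fixed dimension $d$ can be preprocessed independently, in near-optimal time and $O(\varepsilon^{-(d-1)/2})$ space, so that approximate intersection queries take polylogarithmic time. They deduced fast approximation algorithms for Minkowski sums and width. Their proof rests on two earlier papers that develop and build a hierarchy of Macbeath regions. We give a short, self-contained proof of all three results, including the data structure and its construction. The data structure consists of $2d$ arrays on a uniform grid, and its analysis rests on completing a square.

## 1. Introduction

Fix $d\ge2$ and let $0<\varepsilon\le 1/2$. A *polytope of size $n$* is a bounded, full-dimensional subset of $\mathbb R^d$, given as the convex hull of $n$ points or as the intersection of $n$ halfspaces.

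A compact convex set $K$ has support function $h_K(v)=\max_{z\in K}v\cdot z$. Expanding every minimal slab around $K$ by the factor $1+\varepsilon$ and intersecting the results gives
$$K_\varepsilon=\{z:\ v\cdot z\le h_K(v)+\tfrac\varepsilon2\,(h_K(v)+h_K(-v))\ \text{ for all }v\}.$$
An *$\varepsilon$-approximation* of $K$ is a set between $K$ and $K_\varepsilon$. If $p\in K$, then $-v\cdot p\le h_K(-v)$, and so
$$K\subseteq p+(1+\tfrac\varepsilon2)(K-p)\subseteq K_\varepsilon. \tag{1}$$

**Theorem** (Arya, da Fonseca and Mount [1, Theorems 1–3]). *Fix $\alpha>0$ and put $\tau=n\log(1/\varepsilon)+\varepsilon^{-(d-1)/2-\alpha}$.*

1. **Intersection.** *A polytope of size $n$ can be preprocessed in $O(\tau)$ time into a structure of size $O(\varepsilon^{-(d-1)/2})$ with the following property. Let $A,B$ be images of two independently preprocessed polytopes under affine maps given at query time. In $\operatorname{polylog}(1/\varepsilon)$ time one can give an answer that is "yes" if $A\cap B\ne\emptyset$ and "no" if $A_\varepsilon\cap B_\varepsilon=\emptyset$.*
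2. **Minkowski sum.** *For polytopes $A,B$ of size $n$, an $\varepsilon$-approximation of $A+B$ of size $O(\varepsilon^{-(d-1)/2})$, in either representation, can be computed in $O(\tau)$ time.*
3. **Width.** *The width of a set of $n$ points can be approximated within a factor $1+\varepsilon$ in $O(\tau)$ time.*

### Previous work

The known proof has three layers.

- A hierarchy of Macbeath regions answers approximate membership queries in optimal space [2].
- Two bootstrapping arguments, one for $\varepsilon$-kernels and one for the hierarchy, build it in $O(\tau)$ time. This yields a structure for directional width queries [3].
- An intersection query fattens $A-B$, passes to the projective dual, and minimizes a convex function using directional width queries. Minkowski sums come from simulating Dudley's construction by binary searches over intersection queries [1].

Abdelkader and Mount [4, 5] simplified the first layer using Hilbert geometry. Their latest version [5] still uses Macbeath ellipsoids. It derives its size bound from the volume entropy theorem and takes $O(n+\varepsilon^{-d})$ time to build. Chan [6] constructs kernels with Chebyshev polynomials, at an extra factor of about $\varepsilon^{-3/2}$. Neither approach gives the time bound above, and I know of no other proof of the theorem.

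### What is new

The contribution is a proof that replaces all three layers.

- **Storage** (§3). A grid of values of the Moreau envelope replaces the hierarchy. The space bound is just the number of grid points.
- **Construction** (§4). We prune the input by running the ellipsoid method for all input points simultaneously, with the points supplying one another's cuts. One recursion of constant depth then fills the grid.
- **Queries** (§6). An intersection query is one minimization over an affine subspace, with no fattening or dual transform at query time.

No Macbeath regions, cap coverings, John ellipsoids or earlier kernel algorithms are used. Beyond elementary convexity, we need two textbook facts, both in fixed dimension.

- **Ellipsoid step** [8, Ch. 3]. Let $E\subset\mathbb R^k$ be an ellipsoid and $H$ a halfspace whose boundary contains the centre of $E$. In $O(1)$ time one can compute an ellipsoid that contains $E\setminus H$ and has volume at most $e^{-1/(2k+2)}\operatorname{vol}E$. For $k=1$ this is bisection.
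- **Linear programming** [9]. A linear program with $n$ constraints can be solved deterministically in $O(n)$ time. We use this only to normalize a polytope given by halfspaces.

Our query time is $O(\log^{2d-2}(1/\varepsilon))$. The theorem in [1] leaves the exponent unspecified; its proof gives $d+1$.

**Borrowed ideas.** The function $M$ in §3 is Moreau's [10]. Indexing by "point plus slope" is Minty's parametrization [11], the analogue for functions of the nets of Dudley [12] and Bronshteyn and Ivanov [13]. Keeping one best input point per grid point is standard for kernels (see [7]). Refining a coarse approximation through rescaled subproblems follows [3]. Lemma 1 is the search used in [1], and Lemma 5 is a standard greedy argument (compare [14]). Both are proved here.

**Conventions.** All algorithms are deterministic. They run on a real RAM with square roots and constant-time rounding to a grid, as is usual for grid-based algorithms such as [7], a subroutine of [3]. Constants may depend on $d$ and $\alpha$. We write $k=d-1$. The integer $s\ge2$ is a grid resolution, eventually $\Theta(\varepsilon^{-1/2})$, and $\tilde O$ hides powers of $\log s$.

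## 2. Ternary search

**Lemma 1.** *Let $f$ be convex and $O(1)$-Lipschitz on a cube of side $O(1)$ and constant dimension $m$, and let $0<\eta\le1/2$. Using $O(\log^m(1/\eta))$ evaluations of $f$, each with error $O(\eta)$, one can find a point $y$ with $f(y)\le\min f+O(\eta)$.*

*Proof.* Let $m=1$. Probe the two trisection points $p,q$ of the current interval, named so that the value reported at $q$ is at least the one at $p$. Discard the outer third next to $q$. A discarded point has the form $z=q+\theta(q-p)$ with $0\le\theta\le1$, so convexity gives
$$f(z)\ge f(q)+\theta\,(f(q)-f(p))\ge f(q)-O(\eta).$$
Stop after probing an interval of length at most $\eta$. A minimizer of $f$ was either discarded or lies in this interval. In both cases some probe has value at most $\min f+O(\eta)$. Return the probe with the least reported value.

For $m>1$, apply this search to $t\mapsto\min_{y'}f(t,y')$. This function is convex and $O(1)$-Lipschitz. By induction we can evaluate it, and find a corresponding $y'$, with error $O(\eta)$. ∎

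## 3. Storing a convex function in a table

Let $I=[-1,1]^k$. An *envelope* is a function $g$ on $I$ that is the pointwise maximum of a family of affine functions whose slopes (gradients) lie in $I$. It is convex and $O(1)$-Lipschitz. For $w\in2I$ put
$$\Phi_w(y)=g(y)+\tfrac12|y-w|^2,\qquad M(w)=\min_{y\in I}\Phi_w(y).$$

For an affine function $\ell$ with slope $a$, completing the square gives
$$\ell(y)+\tfrac12|y-w|^2=\sigma_w(\ell)+\tfrac12|y+a-w|^2, \tag{2}$$
where the *score* $\sigma_w(\ell)=\ell(w)-\frac12|a|^2$ does not depend on $y$.

Let $G_s=2I\cap\frac1s\mathbb Z^k$. This grid has $O(s^k)$ points, and every point of $2I$ is within distance $\sqrt k/s$ of it. An *$s$-table* of $g$ stores two items for each $w\in G_s$:

- the value $M(w)$, with error $O(s^{-2})$;
- a point $y_w\in I$ with $\Phi_w(y_w)\le M(w)+O(s^{-2})$.

Although the grid has spacing $1/s$, the table determines $g$ to within $O(s^{-2})$.

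**Lemma 2.** *Let $g$ be an envelope.*

*(a) If $g$ can be evaluated with error $O(s^{-2})$ in time $t$, then an $s$-table can be built in time $\tilde O(s^kt)$.*

*(b) From an $s$-table, $g$ can be evaluated at any $x\in I$ with error $O(s^{-2})$ in time $O(\log^ks)$.*

*(c) Let $x\in I$, let $\ell$ be any affine function with slope $a\in I$, and let $w\in G_s$ be nearest to $x+a$. Then*
$$(g-\ell)(y_w)+\tfrac12|y_w+a-w|^2\le(g-\ell)(x)+O(s^{-2}).$$

*Proof.* (a) Apply Lemma 1 to each $\Phi_w$.

(b) We first evaluate $M$ at an arbitrary $w\in2I$. Write $w=\sum\lambda_iw_i$ as a convex combination of the corners of its grid cell, and let $y$ minimize $\Phi_w$. The function $M$ is convex because $\Phi_w(y)$ is jointly convex in $(w,y)$. Hence
$$M(w)\le\sum\lambda_iM(w_i)\le\sum\lambda_i\Phi_{w_i}(y)=M(w)+\tfrac12\sum\lambda_i|w_i-w|^2.$$
So interpolating the table gives $M(w)$ with error $O(s^{-2})$ in constant time.

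Now consider, for $w\in 2I$,
$$f(w)=\tfrac12|x-w|^2-M(w)=\max_{y\in I}\left(\tfrac12|x-w|^2-\Phi_w(y)\right).$$
This is a maximum of affine functions of $w$ with slopes $y-x$, so it is convex and $O(1)$-Lipschitz. By Lemma 1 it suffices to show that $\min f=-g(x)$.

Since $M(w)\le\Phi_w(x)$, we have $f\ge-g(x)$. For equality, take an affine $\ell\le g$ with $\ell(x)=g(x)$ and slope $a\in I$, and put $w=x+a$. By (2), $\Phi_w(y)\ge\sigma_w(\ell)=\Phi_w(x)$ for all $y\in I$. Thus $M(w)=\Phi_w(x)$ and $f(w)=-g(x)$.

(c) By (2), $\Phi_w(y)=(g-\ell)(y)+\sigma_w(\ell)+\frac12|y+a-w|^2$. Substitute this into both sides of $\Phi_w(y_w)\le\Phi_w(x)+O(s^{-2})$, and use $|x+a-w|=O(1/s)$. ∎

## 4. Building the table quickly

Let $L$ be a set of $n$ affine functions with slopes in $I$, and let $g=\max L$. Using Lemma 2(a) directly would cost about $ns^k$. We first reduce $n$ to $\tilde O(s^k)$.

**Lemma 3 (pruning).** *In $O((n+s^k)\log s)$ time one can find $L'\subseteq L$ of size $O(s^k\log s)$ such that $\max L'\ge g-O(s^{-2})$ on $I$.*

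*Proof.* Start with $L'=\emptyset$. Give each $\ell\in L$ its own ellipsoid $E_\ell$, initially the ball circumscribing $I$. Say that $\ell$ is *covered at $x$* if some $\ell'\in L'$ satisfies $\ell'(x)\ge\ell(x)-k/s^2$. We maintain the invariant that every $\ell$ is covered at all points of $I\setminus E_\ell$.

A round has three steps. Below, $a$ is the slope of $\ell$ and $c$ is the centre of $E_\ell$.

1. Each $\ell$ with $c\in I$ *visits* a point of $G_s$ nearest to $c+a$.
2. Each visited grid point $w$ adds to $L'$ one visitor with the highest score $\sigma_w$.
3. Each $\ell$ finds a halfspace $H$, with $c$ on its boundary, such that $\ell$ is covered throughout $H\cap I$. It replaces $E_\ell$ by the result of the ellipsoid step for $E_\ell\setminus H$.

We must show how to find $H$. If $c\notin I$, take an axis-parallel halfspace that misses $I$. Otherwise, let $w$ be the point visited by $\ell$, and let $\ell'$ be the visitor chosen there (possibly $\ell$ itself). Applying (2) to $\ell'$ and then to $\ell$ gives
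$$\ell'(c)+\tfrac12|c-w|^2\ \ge\ \sigma_w(\ell')\ \ge\ \sigma_w(\ell)\ =\ \ell(c)+\tfrac12|c-w|^2-\tfrac12|c+a-w|^2.$$
Hence $(\ell'-\ell)(c)\ge-k/s^2$. Take $H=\{x:(\ell'-\ell)(x)\ge(\ell'-\ell)(c)\}$, or any halfspace with $c$ on its boundary if $\ell'-\ell$ is constant.

A round preserves the invariant, takes $O(n+s^k)$ time, and adds $O(s^k)$ functions to $L'$. After $O(\log s)$ rounds, every $E_\ell$ has volume less than $s^{-2k}$.

Now fix $x\in I$ and $\ell\in L$. Some cube of side $s^{-2}$ inside $I$ contains $x$. This cube has larger volume than $E_\ell$, so it contains a point at which $\ell$ is covered. All the functions are $O(1)$-Lipschitz, so some $\ell'\in L'$ has $\ell'(x)\ge\ell(x)-O(s^{-2})$. ∎

Next, a coarse table splits the problem into $O(b^k)$ pieces. In each piece both the domain and the range of slopes shrink by a factor of about $b$, so a grid $b$ times coarser suffices after rescaling.

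**Proposition 4.** *Fix an integer $j\ge1$, and let $s=b^j$ for an integer $b\ge2$. An $s$-table of $g=\max L$ can be built in time $O(n\log s)+\tilde O(b^ks^k)$. All constants depend only on $k$ and $j$.*

*Proof.* We use induction on $j$.

*Prune.* Replace $L$ by the set $L'$ of Lemma 3, and $g$ by $\max L'$. This changes $g$, $\Phi_w$ and $M$ by $O(s^{-2})$, so an $s$-table of the new function is also one of the old. Now $|L|=\tilde O(s^k)$.

*Build a coarse table.* Build a $b$-table of $g$ by Lemma 2(a), evaluating $g$ by scanning $L$. This takes $\tilde O(b^ks^k)$ time. If $j=1$, we are done.

*Split.* Let $y_w$, for $w\in G_b$, be the points of the coarse table. Let $x\in I$, let $\ell\in L$ attain $g(x)$, let $a$ be its slope, and let $w\in G_b$ be nearest to $x+a$. Since $g-\ell$ is nonnegative and vanishes at $x$, Lemma 2(c) gives $|y_w+a-w|=O(1/b)$. Also $|x+a-w|=O(1/b)$. Therefore, with $\rho=C/b$ for a suitable constant $C$,
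$$y_w+a-w\in\rho I\qquad\text{and}\qquad x\in y_w+\rho I.$$

For each $w\in G_b$, let $L_w$ consist of the functions in $L$ whose slope $a$ satisfies $y_w+a-w\in\rho I$. Ignore those $w$ for which $L_w$ is empty, and put $g_w=\max L_w$ on $\mathbb R^k$. We have just shown that
$$g(x)=\max\{g_w(x):\ w\in G_b,\ x\in y_w+\rho I\}\qquad\text{for all }x\in I. \tag{3}$$

*Recurse.* The rescaled function
$$\hat g_w(u)=\rho^{-2}g_w(y_w+\rho u)+\rho^{-1}(y_w-w)\cdot u\qquad(u\in I)$$
is the maximum of $\tilde O(s^k)$ affine functions with slopes $(a+y_w-w)/\rho\in I$. By induction, we can build an $(s/b)$-table of it in time
$$\tilde O(s^k)+\tilde O\big(b^k(s/b)^k\big)=\tilde O(s^k).$$
Forming all the sets $L_w$ and building all these tables takes $\tilde O(b^ks^k)$ time.

*Merge.* By Lemma 2(b), we can now evaluate $g_w$ on $y_w+\rho I$ in $\tilde O(1)$ time, with error $\rho^2\cdot O((s/b)^{-2})=O(s^{-2})$. By (3), we can evaluate $g$ with the same error in $\tilde O(b^k)$ time. Lemma 2(a) then builds an $s$-table of $g$ in $\tilde O(b^ks^k)$ time. All other tables are discarded. ∎

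**Parameters.** From now on, let
$$j=\lceil k/\alpha\rceil,\qquad b=\lceil(\gamma\varepsilon)^{-1/(2j)}\rceil,\qquad s=b^j,\qquad\eta=s^{-2}\le\gamma\varepsilon.$$
Here $\gamma>0$ is a small constant. No constant in an error bound depends on $\gamma$, so we can choose it to make each final error $O(\eta)$ below at most $\varepsilon/5$.

We have $s^k=O(\varepsilon^{-(d-1)/2})$ and $b^k=O(\varepsilon^{-\alpha/2})$. Hence the time in Proposition 4 is $O(\tau)$, and so is any time bound $\tilde O(s^k)$.

## 5. From functions to polytopes

Call a convex body $K$ *round* if it lies between two balls centred at the origin with constant radii $0<r\le R$. Equivalently, $r|v|\le h_K(v)\le R|v|$ for all $v$. The polar $K^\circ=\{u:h_K(u)\le1\}$ is then also round, and $K^{\circ\circ}=K$.

**Lemma 5.** *In $O(n)$ time, a polytope $A$ of size $n$ can be written as $p+SA_0$, where $S$ is an invertible matrix and $A_0$ is a round polytope of size $n$.*

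*Proof.* A linear function can be optimized over $A$ in $O(n)$ time, by scanning or by linear programming. Pick $p_0\in A$. For $i=1,\dots,d$, choose $u_i\ne0$ orthogonal to $p_1-p_0,\dots,p_{i-1}-p_0$, and let $p_i\in A$ maximize $|u_i\cdot(p_i-p_0)|$. This maximum is positive because $A$ is full-dimensional.

Suppose $p_0+\sum_lt_l(p_l-p_0)\in A$. Taking the inner product of the sum with $u_i$ shows that $|t_i|\le1+\sum_{l>i}|t_l|$, and so $|t_i|\le2^{d-i}$. In the coordinates $t$, therefore, $A$ contains the standard simplex and lies in a cube of constant size. Move the origin to the centroid of the simplex. ∎

Call a round body $K$ *accessible* if we can evaluate $h_K$ with relative error $O(\eta)$ in $\tilde O(1)$ time.

**Lemma 6.** *Let $K$ be an accessible body of constant dimension.*

*(a) For any affine subspace $F$, we can compute $\min_Fh_K$ with relative error $O(\eta)$ using $O(\log^{\dim F}s)$ evaluations of $h_K$.*

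*(b) The polar $K^\circ$ is accessible.*

*Proof.* (a) Let $u_0$ be the point of $F$ nearest the origin. If $u_0=0$, the minimum is $0$. Otherwise, by homogeneity, scale $F$ so that $|u_0|=1$. The minimum then lies in $[r,R]$ and is attained at a point of norm at most $R/r$. Apply Lemma 1 to a cube in $F$ with centre $u_0$ and side $2R/r$. On this cube $h_K$ is convex, $R$-Lipschitz and $\Theta(1)$, so absolute and relative errors agree up to constants.

(b) For $v\ne0$ we have
$$h_{K^\circ}(v)=\max_{u\ne0}\frac{u\cdot v}{h_K(u)}=\frac1{\min\{h_K(u):u\cdot v=1\}}.$$
Now apply (a). ∎

**The tables of a body.** Scale a round body $K$ by a constant so that it lies in $Q=[-1,1]^d$. Each facet of $Q$ is a copy of $I$. For every $z\in Q$, the function $v\mapsto v\cdot z$ on that facet is affine with slope in $I$. So the restrictions of $h_K$ to the $2d$ facets are envelopes. Their $s$-tables are *the tables of $K$*, and they have total size $O(s^k)$.

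The function $h_K$ is positively homogeneous and is $\Theta(1)$ on the boundary of $Q$. Hence, by Lemma 2(b), the tables make $K$ accessible, with evaluation time $O(\log^ks)$. Conversely, Lemma 2(a) builds the tables of any accessible body in $\tilde O(s^k)$ time.

**Proposition 7.** *The tables of a round polytope $K$ of size $n$ can be built in $O(\tau)$ time.*

*Proof.* If $K$ is given by points, each of the $2d$ envelopes is a maximum of $n$ affine functions, and Proposition 4 applies.

If $K$ is given by halfspaces, write them as $a_i\cdot z\le1$. Then $K^\circ=\operatorname{conv}\{a_i\}$, and the first case makes $K^\circ$ accessible. By Lemma 6(b), $K=K^{\circ\circ}$ is accessible, so we can build its tables. ∎

## 6. Proof of the theorem

### Intersection

To preprocess $A$, write $A=p+SA_0$ by Lemma 5. Store $p$, $S$ and the tables of $A_0$. This takes $O(\tau)$ time and $O(\varepsilon^{-(d-1)/2})$ space.

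Applying an affine map changes only $p$ and $S$. So a query concerns two sets
$$A=p+SA_0,\qquad B=q+TB_0,$$
where we have the tables of $A_0$ and $B_0$, and $S,T$ are arbitrary matrices. If $p=q$, answer "yes". Otherwise let $D=SA_0-TB_0$, whose support function is
$$h_D(v)=h_{A_0}(S^{\mathsf T}v)+h_{B_0}(-T^{\mathsf T}v)\ge0.$$
Put $\mu=\min\{h_D(v):v\cdot(q-p)=1\}$. For every $\lambda>0$,
$$\begin{aligned}(p+\lambda SA_0)\cap(q+\lambda TB_0)\ne\emptyset&\iff q-p\in\lambda D\\&\iff v\cdot(q-p)\le\lambda h_D(v)\ \text{ for all }v\\&\iff\lambda\mu\ge1.\end{aligned}$$
Thus $A\cap B\ne\emptyset$ implies $\mu\ge1$. By (1), $A_\varepsilon\cap B_\varepsilon=\emptyset$ implies $\mu<1/(1+\varepsilon/2)\le1-2\varepsilon/5$. It therefore suffices to estimate $\mu$ with relative error $\varepsilon/5$, and to answer "yes" when the estimate is at least $1-\varepsilon/5$.

The product $A_0\times B_0\subset\mathbb R^{2d}$ is round. Its support function is $(u,u')\mapsto h_{A_0}(u)+h_{B_0}(u')$, so it is accessible. The number $\mu$ is the minimum of this function over the affine subspace
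$$F=\{(S^{\mathsf T}v,\,-T^{\mathsf T}v):\ v\cdot(q-p)=1\},$$
which has dimension at most $k$. Lemma 6(a) gives the estimate in $O(\log^{2k}s)$ time. This proves part 1. ∎

### Minkowski sum

The points $y_w$ in the tables already give the normals of a small approximating polytope.

**Lemma 8.** *If $K\subset\mathbb R^d$ is accessible, then in $\tilde O(s^k)$ time we can compute a polytope $P$ of size $O(s^k)$, in either representation, with $K\subseteq P\subseteq(1+O(\eta))K$.*

*Proof.* Scale so that $K\subseteq Q$, and build the tables of $K$. Each stored point $y_w$ represents a vector $v$ on a facet of $Q$. For each such $v$, compute a number $\beta_v$ with $h_K(v)\le\beta_v\le h_K(v)+O(\eta)$. Let
$$P=\{z\in Q:\ v\cdot z\le\beta_v\text{ for all these }v\}.$$
Clearly $K\subseteq P$.

Let $z\in P$ and fix a facet of $Q$. Let $g$ and $\ell$ be the restrictions of $h_K$ and of $v\mapsto v\cdot z$ to this facet. By the definition of $P$, $(g-\ell)(y_w)\ge-O(\eta)$ for every $w$. Lemma 2(c) then gives $(g-\ell)(x)\ge-O(\eta)$ for every $x\in I$. Since $h_K=\Theta(1)$ on the facets, $v\cdot z\le(1+O(\eta))h_K(v)$ for all $v$. Hence $z\in(1+O(\eta))K$.

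For the point representation, apply this construction to $K^\circ$, which is accessible by Lemma 6(b). We obtain an intersection $P'$ of $O(s^k)$ halfspaces $a_i\cdot z\le1$ with $K^\circ\subseteq P'\subseteq\lambda K^\circ$, where $\lambda=1+O(\eta)$. Taking polars gives $K\subseteq\operatorname{conv}\{\lambda a_i\}\subseteq\lambda K$. ∎

Now preprocess $A=p+SA_0$ and $B=q+TB_0$ as above, with $S,T$ invertible. By Cholesky factorization, find $U$ with $UU^{\mathsf T}=SS^{\mathsf T}+TT^{\mathsf T}$. Then $A+B=p+q+UK$, where $K=U^{-1}(SA_0+TB_0)$ has support function
$$h_K(v)=h_{A_0}\big((U^{-1}S)^{\mathsf T}v\big)+h_{B_0}\big((U^{-1}T)^{\mathsf T}v\big).$$
The squared norms of the two arguments sum to $|v|^2$. So $K$ is round, and the formula makes it accessible. Let $P$ be given by Lemma 8. By (1), $p+q+UP$ is an $\varepsilon$-approximation of $A+B$. Its size is $O(s^k)$, and the total time is $O(\tau)$. This proves part 2. ∎

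### Width

As in [1], we use an observation of Agarwal et al. [15]. Let $A$ be the convex hull of the points. If $A$ is not full-dimensional, which can be tested in $O(n)$ time, its width is $0$.

Otherwise let $D=A+(-A)$. For a unit vector $v$, the width of $A$ in direction $v$ is $h_D(v)$. So the width $\omega$ of $A$ is the radius of the largest ball in $D$ centred at the origin. Since $D$ is symmetric, $D_\varepsilon=(1+\varepsilon)D$.

Part 2 gives $O(s^k)$ halfspaces whose intersection lies between $D$ and $(1+\varepsilon)D$. The least distance from the origin to their bounding hyperplanes therefore lies in $[\omega,(1+\varepsilon)\omega]$. This proves part 3. ∎

## References

1. S. Arya, G. D. da Fonseca, D. M. Mount. Approximate convex intersection detection with applications to width and Minkowski sums. *ESA* 2018. arXiv:1807.00484.
2. S. Arya, G. D. da Fonseca, D. M. Mount. Optimal approximate polytope membership. *SODA* 2017. arXiv:1612.01696.
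3. S. Arya, G. D. da Fonseca, D. M. Mount. Near-optimal ε-kernel construction and related problems. *SoCG* 2017. arXiv:1703.10868.
4. A. Abdelkader, D. M. Mount. Economical Delone sets for approximating convex bodies. *SWAT* 2018.
5. A. Abdelkader, D. M. Mount. Convex approximation and the Hilbert geometry. arXiv:2607.28885.
6. T. M. Chan. Applications of Chebyshev polynomials to low-dimensional computational geometry. *SoCG* 2017, 26:1–26:15.
7. T. M. Chan. Faster core-set constructions and data-stream algorithms in fixed dimensions. *Comput. Geom.* 35 (2006).
8. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
9. N. Megiddo. Linear programming in linear time when the dimension is fixed. *J. ACM* 31 (1984).
10. J.-J. Moreau. Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* 93 (1965).
11. G. J. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29 (1962).
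12. R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *J. Approx. Theory* 10 (1974).
13. E. M. Bronshteyn, L. D. Ivanov. The approximation of convex sets by polyhedra. *Siberian Math. J.* 16 (1975).
14. G. Barequet, S. Har-Peled. Efficiently approximating the minimum-volume bounding box of a point set in three dimensions. *J. Algorithms* 38 (2001).
15. P. K. Agarwal, L. J. Guibas, S. Har-Peled, A. Rabinovitch, M. Sharir. Penetration depth of two convex polytopes in 3D. *Nordic J. Comput.* 7 (2000).
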